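\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Enc}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sd}{\Sigma\Delta}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[thm]

\title{Universal quantization of compressive samples:\\ the optimal bit rate for stable recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many bits a compressed sensing system needs for stable recovery when its encoder does not know the sparsity basis. To recover vectors in the unit ball of $\R^N$ with error $\varepsilon$ plus a fixed multiple of the usual $k$-term approximation error, order $k\log(eN/k)\log(1/\varepsilon)$ bits are necessary and sufficient. The Kolmogorov entropy is only of order $k\log(eN/k)+k\log(1/\varepsilon)$. Thus the customary benchmark cannot be reached, and the logarithm in the exponent of the known error bounds cannot be removed. The lower bound holds for arbitrary nonlinear encoders and decoders, with any number of noise-free measurements. We also find the dependence on the stability constant, and the sharp leading constant when the stability constant grows slowly. As consequences, we characterize the error decay that is possible when the sparsity is unknown, and we settle the cost of encoding $\ell_p$ balls universally. For one value of $p$ their entropy is attainable up to a constant, with convex decoding. For an interval of values a logarithmic loss is unavoidable.
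\end{abstract}

\section{Introduction}
\label{sec:intro}

Compressed sensing \cite{CRT,CT,Donoho} acquires a signal $f\in\R^N$ through linear measurements $y=\Phi f$, where $\Phi$ is an $m\times N$ matrix, usually random. It assumes that $f=\Psi x$ for an orthogonal matrix $\Psi$ and a coefficient vector $x$ that is close to the set $\Sigma_k^N$ of vectors with at most $k$ non-zero entries. We write
\[
\sigma_k(x):=\min_{v\in\Sigma_k^N}\|x-v\|_1,\qquad d(k):=k\log(eN/k).
\]
If $\Phi$ has standard Gaussian entries and $m\gtrsim d(k)$, then with high probability $\ell_1$-minimization returns an estimate $\hat x$ with
\begin{equation}\label{eq:stable}
\|\hat x-x\|_2\le C\,\frac{\sigma_k(x)}{\sqrt k}+\varepsilon,
\end{equation}
provided each measurement is known to within a small multiple of $\varepsilon$.

Two features of this result account for much of its appeal. Recovery is \emph{stable}, since \eqref{eq:stable} covers signals that are only approximately sparse. Acquisition is \emph{universal}, since $\Psi$ is needed only at the decoder. We compute what these two features cost in bits.

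Below, $\log$ is the natural logarithm and $B_p^N$ is the unit ball of $\ell_p^N$. The symbols $\lesssim$ and $\asymp$ hide absolute constants, unless a subscript shows a dependence.

\subsection{The bit-rate problem in compressed sensing}

A digital system must replace $y$ by a string of $R$ bits. Cand\`es and Tao \cite{CT} proposed that random measurements followed by quantization could serve as a nearly optimal universal encoder. Saab, Wang and Y{\i}lmaz \cite{SWY15,SWY16} set the goal of approaching the Kolmogorov entropy of the signal class with stable recovery, using a quantizer that has no information about the measurement matrix or the signal. We recall how close the existing methods come.

\subsubsection{The entropy benchmark}
An encoder that knows $\Psi$ can compute $x$ and transmit the positions and approximate values of its $k$ largest entries. This takes
\begin{equation}\label{eq:entropy}
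R\asymp d(k)+k\log(1/\varepsilon)
\end{equation}
bits, which is the $\varepsilon$-entropy of $\Sigma_k^N\cap B_2^N$. At high rates the quantization error then decays like $2^{-R/k}$. Similarly, for $0<p\le1$ the entropy of $B_p^N$ at Euclidean accuracy $k^{1/2-1/p}$ is of order $d(k)$ \cite{Schutt,Kuhn}.

\subsubsection{Scalar quantization of random measurements}
Rounding about $d(k)$ measurements to accuracy $\varepsilon$ gives \eqref{eq:stable} with about $d(k)\log(1/\varepsilon)$ bits. This is the encoder of \cite{CT,CR}. It comes within logarithmic factors of the entropy of $\ell_p$ balls, and it does not depend on $p$. If the alphabet is fixed and $m$ grows, the error of rounding decays no faster than $k/m$ \cite{GVT}. Boufounos \cite{B11,B12} obtained exponential decay with periodic scalar quantizers, which keep only the low-order bits of each measurement.

\subsubsection{Noise-shaping and adaptive quantizers}
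$\sd$ quantization was introduced into compressed sensing in \cite{GLPSY}. The paper \cite{SWY15}, which is our starting point, gave a stable convex decoder for it. There the error decays polynomially in $\lambda:=m/d(k)$ for a fixed quantizer, and like $e^{-c\sqrt\lambda}$ for sparse signals when the quantizer is tuned to $\lambda$. With an additional encoding stage, \cite{SWY16} reached \eqref{eq:stable} with $\varepsilon\lesssim2^{-cR/(k\log N)}$. It also matched the entropy bound for weak $\ell_p$ balls up to a factor $\log(R/\log N)$ in the rate. Distributed noise shaping \cite{CG,CGKSY,HS} gives exponential decay directly, and its stable versions also have $k$ times a logarithmic factor in the denominator of the exponent. The adaptive scheme of \cite{BFNPW} has error $e^{-c\lambda}$. Its encoder runs a sparse recovery algorithm, and so it must know $\Psi$.

\subsubsection{Lower bounds}
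These stable schemes pay the \emph{product} of $\log(eN/k)$ and $\log(1/\varepsilon)$, whereas \eqref{eq:entropy} contains their \emph{sum}. To our knowledge, the entropy has been the only lower bound for unrestricted quantizers. Stronger bounds are known for memoryless quantizers \cite{GVT,CY,CMY}. For linear sketches, Do Ba, Indyk, Price and Woodruff \cite{DIPW} proved that stable recovery requires order $k\log(N/k)$ rows; see also \cite{PW}. Neither type of bound limits a quantizer that takes many measurements and compresses them jointly and nonlinearly.

\subsection{Contributions}

We show that the product is the correct answer. An encoder is any map, possibly random, from signals to strings of $R$ bits. It achieves an error bound \emph{universally} if, for every $\Psi$ and $x$, a decoder that knows $\Psi$ meets the bound with probability at least $1-\delta$ (Definition~\ref{def:univ}). Let $R_\delta(N,k,C,\varepsilon)$ be the smallest number of bits with which \eqref{eq:stable} can be achieved universally on $B_2^N$.

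\begin{thm}\label{thm:intro}
\textup{(i)} There is an absolute constant $C_0\ge2$ such that for all $2\le k\le N$, $C\ge C_0$ and $0<\varepsilon\le1/4$,
\begin{equation}\label{eq:rate}
R_{1/3}(N,k,C,\varepsilon)\asymp d(k)+k\log(1/\varepsilon)+\frac{d(k)\log(1/\varepsilon)}{\log C}.
\end{equation}
\textup{(ii)} Fix $\delta\in(0,1)$. If $k\to\infty$ and $C\to\infty$, with $\log C=o(\log(N/k))$ and $\log C=o(\log(1/\varepsilon))$, then
\begin{equation}\label{eq:sharp}
1-\delta-o(1)\le\frac{R_\delta(N,k,C,\varepsilon)\,\log C}{k\log_2(N/k)\log(1/\varepsilon)}\le1+o(1).
\end{equation}
\end{thm}

The lower bounds are special cases of Theorem~\ref{thm:main}, which is the main technical result. We point out four aspects of Theorem~\ref{thm:intro}.
\begin{itemize}
\item {\bf Generality of the encoder:} No restriction is placed on memory, causality, computation or the number of measurements. In particular, the lower bound covers every quantizer that acts on Gaussian measurements without using the matrix.
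\item {\bf The optimal error decay:} For fixed $C$, and $R$ at least a large multiple of $d(k)$, the smallest achievable $\varepsilon$ satisfies
\[
\log(1/\varepsilon)\asymp_C\frac{R}{k\log(eN/k)}.
\]
So the exponent in \cite{SWY16} has the optimal order whenever $\log(N/k)\asymp\log N$.
\item {\bf The price of stability:} The entropy \eqref{eq:entropy} is attained up to a constant if and only if $\log C\gtrsim\min\{\log(eN/k),\log(1/\varepsilon)\}$.
\item {\bf Optimality of random projections:} The upper bound in \eqref{eq:sharp} comes from finely quantizing a few Gaussian measurements. In that regime, as $\delta\to0$, no nonlinear encoder improves even its leading constant.
\end{itemize}

The same method applies when one bit string has to serve several signal models.
\begin{itemize}
\item {\bf Several sparsity levels} (Theorem~\ref{thm:profile}): Let $k_1\ge k_2\ge\dots\ge k_J\ge2$, and ask for \eqref{eq:stable} with $(k,\varepsilon)=(k_j,4^{-j})$ for every $j$. The optimal rate is of order $\sum_jd(k_j)$.
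\item {\bf Unknown sparsity} (Corollary~\ref{cor:unknown}): An encoder can have quantization error $e^{-\varphi(c\lambda)}$ for all $k$ at once if and only if $\int_1^\infty\varphi(\lambda)\lambda^{-2}\,d\lambda<\infty$. Thus $e^{-c\lambda}$ is impossible, while $e^{-c\lambda/\log^2\lambda}$ is possible. For bounded measurements, every possible decay is realized by a fixed causal one-bit quantizer and a linear program (Section~\ref{sec:onebit}).
\item {\bf Compressible vectors} (Corollary~\ref{cor:lp}): To encode $B_p^N$ universally with error $k^{1/2-1/p}$ takes order $d(k)$ bits for a single $p$, and order $d(k)\log k$ bits for all $p$ in an interval. The extra logarithm in \cite{SWY16} can therefore be removed when $p$ is known. It cannot be removed from an encoder that is independent of $p$, as those of \cite{CT,CR} are.
\end{itemize}

The lower bounds are the main novelty. The matching encoders are built from known components, which we credit where they are used. Our lower bounds do not apply to encoders that know $\Psi$, and we identify the leading constant only in the regime of \eqref{eq:sharp}.

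\section{Universal encoders for compressed sensing}

\subsection{Basic definitions}

An \emph{$R$-bit encoder} is a map $\Enc_\omega:\R^N\to\{0,1\}^R$, where $\omega$ is a random element shared with the decoder. A \emph{decoder} is a map $\Delta_\omega:O(N)\times\{0,1\}^R\to\R^N$. Both are assumed jointly measurable in all their arguments, including $\omega$.

\begin{defn}\label{def:univ}
Let $\X\subset B_2^N$ and $\tau:\X\to(0,\infty]$. The encoder \emph{achieves error $\tau$ on $\X$ universally}, with failure probability $\delta$, if there is a decoder such that
\[
\P_\omega\Big(\big\|\Delta_\omega(\Psi,\Enc_\omega(\Psi x))-x\big\|_2\le\tau(x)\Big)\ge1-\delta
\qquad\text{for every }\Psi\in O(N),\ x\in\X.
\]
When $\delta$ is not mentioned, it is $1/3$.
\end{defn}

This asks less than a guarantee that holds for all $x$ simultaneously, so our lower bounds apply to such guarantees too.

\begin{rem}
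Let $\Phi$ have independent $\mathcal N(0,\sigma^2)$ entries and any number of rows. Let $\mathcal Q$ be any map from measurements to bit strings that does not depend on $\Phi$. Suppose that some algorithm estimates $x$ from $\Phi$ and $\mathcal Q(\Phi x)$. Since $\Phi\Psi$ has the same law as $\Phi$, this algorithm works equally well on $\Phi\Psi$ and $\mathcal Q(\Phi\Psi x)$. Hence $f\mapsto\mathcal Q(\Phi f)$ is a universal encoder, even if it was designed only for the standard basis. This includes the Gaussian case of the schemes in \cite{CT,GLPSY,SWY15,SWY16}.
\end{rem}

\subsection{The information profile of an encoder}

We call a vector with law $\mathcal N(0,I_N/N)$ a \emph{normalized Gaussian}. For $0<\theta\le1/4$, let $g,z$ be independent normalized Gaussians, independent of $\omega$, and set
\begin{equation}\label{eq:profile}
f=(\tfrac14-\theta^2)^{1/2}g+\theta z,\qquad h(\theta):=H\big(\Enc_\omega(f)\mid g,\omega\big).
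\end{equation}
Here $H$ is Shannon entropy in natural units. The law of $f$ does not depend on $\theta$. The number $h(\theta)$ is the uncertainty left in the bit string once $f$ is known to accuracy $\theta$.

\begin{lem}\label{lem:profile}
For an $R$-bit encoder, $h$ is nondecreasing, and for all $c,u\ge1$,
\[
\int_0^{1/4}\Big[h\Big(\frac\theta c\Big)-h\Big(\frac{\theta}{cu}\Big)\Big]\frac{d\theta}{\theta}\le R\log2\cdot\log u .
\]
\end{lem}

\begin{proof}
For $\theta'<\theta$, write $\theta z=(\theta^2-\theta'^2)^{1/2}g'+\theta'z'$ with independent normalized Gaussians $g',z'$. Then $h(\theta')=H(\Enc_\omega(f)\mid g,g',\omega)\le h(\theta)$. The integral over $[t,1/4]$ equals
\[
\int_{1/(4cu)}^{1/(4c)}h(\theta)\frac{d\theta}\theta-\int_{t/(cu)}^{t/c}h(\theta)\frac{d\theta}\theta .
\]
Now use $0\le h\le R\log2$ and let $t\to0$.
\end{proof}

\subsection{Why every scale must be paid for}

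Fix a scale $\theta$. Since the encoder does not know the basis, the whole coarse part of $f$ in \eqref{eq:profile} may be a multiple of one basis vector. The next layer of $f$, of size $\theta$, may be a combination of $k-1$ other basis vectors, which the decoder must then identify. If the still finer layers acted as independent noise, about $k\log(N/k)$ bits would have to be spent near the scale $\theta$. This applies to every $\theta$ between $\varepsilon$ and $1$, and Lemma~\ref{lem:profile} adds up the costs.

Signals with geometrically decreasing layers were used in \cite{DIPW}. There the decoder subtracts the coarse layers by linearity of the sketch. Here the unknown basis takes over that role. The addition of rates over scales is analogous to source coding for several decoders with degraded side information \cite{HB}.

The difficulty is that the finer layers cannot be independent noise. A Gaussian vector of Euclidean norm about $\theta$ has $\ell_1$ norm about $\theta\sqrt N$, and \eqref{eq:stable} would then say nothing. The tail must itself be compressible, so the decoder might learn it and exploit the bits spent on finer scales. To prevent this we build the tail from a sequence of sparse superposition codes \cite{JB} of increasing rate. We prove that it masks the finer bits, in the spirit of the soft covering lemma \cite{HV}, by a truncated second moment argument.

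\section{A multiscale lower bound and matching encoders}

\subsection{The hard signals}

Given a constant $A$, an integer $s\ge1$, and parameters $\theta>0$, $\Gamma\ge2$, $p\in(0,1]$, let $\X(s,\theta,\Gamma,p)$ be the set of $x\in B_2^N$ that can be written as
\begin{equation}\label{eq:class}
x=te_1+v+w,\qquad|t|\le\tfrac34,\qquad v\in\Sigma_s^N,\quad\|v\|_2\le2\theta,\qquad\|w\|_p\le A\,s^{1/p-1/2}\,\frac\theta\Gamma .
\end{equation}
Such a vector has one large entry, a sparse layer at scale $\theta$, and a compressible tail at scale $\theta/\Gamma$. For $p=1$ and $k\ge s+1$ it satisfies
\begin{equation}\label{eq:tail}
\sigma_k(x)/\sqrt k\le A\theta/\Gamma .
\end{equation}

\subsection{Preliminaries}

We will use that $d$ is increasing on $[1,N]$, that $d(k)/k$ is decreasing, and that $\max\{k,\log(eN)\}\le d(k)\le N$.

\subsubsection{Random matrices and vectors}

\begin{defn}
A matrix is \emph{sub-Gaussian} with parameter $c_0$ if its rows $\phi_i$ are independent and satisfy $\E\phi_i\phi_i^T=I$ and $\E e^{\langle\phi_i,x\rangle}\le e^{c_0\|x\|_2^2}$ for all $x$.
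\end{defn}

Standard Gaussian and Bernoulli matrices are examples. If $\Psi$ is orthogonal and the rows of $V$ are unit vectors with disjoint supports, then $V\Phi\Psi$ is sub-Gaussian with the same parameter as $\Phi$.

\begin{defn}
Split the coordinates of $\R^{KB}$ into $K$ sections of length $B$. A \emph{section vector of type $(K,B)$} has one entry $K^{-1/2}$ in each section, at independent uniformly random positions, and zeros elsewhere.
\end{defn}

\subsubsection{Results from the literature}

The lower bound uses Gaussian hypercontractivity in its two-function form.

\begin{prop}[\cite{Nelson}; see {\cite[Chapter 11]{OD}}]\label{pro:hyper}
Let $g,g''$ be independent normalized Gaussians, let $t\in[0,1]$, and put $g'=tg+(1-t^2)^{1/2}g''$. For non-negative measurable $F,F'$,
\[
\E F(g)F'(g')\le\big(\E F(g)^{1+t}\big)^{1/(1+t)}\big(\E F'(g)^{1+t}\big)^{1/(1+t)}.
\]
In particular, if $F$ and $F'$ are bounded by $e^r$, with $r\ge0$, and have mean at most $1$, then $\E F(g)F'(g')\le e^{2rt}$.
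\end{prop}

The next two propositions are needed only for the upper bounds.

\begin{prop}[{\cite[Theorems 4.25, 6.13 and 9.6]{FR}}]\label{pro:cs}
There are $c_1,c_2\ge1$, depending only on $c_0$, with the following property. Let $D(k):=\lceil c_1d(k)\rceil$, and let $\Phi$ be a $D(k)\times N$ sub-Gaussian matrix. With probability at least $1-e^{-4d(k)}$, all $x,z\in\R^N$ with $\|z\|_1\le\|x\|_1$ satisfy
\[
\|z-x\|_2\le c_2\Big(\frac{\sigma_k(x)}{\sqrt k}+\frac{\|\Phi(z-x)\|_2}{\sqrt{D(k)}}\Big).
\]
\end{prop}

\begin{prop}[\cite{CD}; see {\cite[Proposition A.3]{HMT}}]\label{pro:smin}
Let $\Phi$ be an $m\times n$ matrix with independent $\mathcal N(0,1/m)$ entries, where $m\ge n\ge2$, and put $s=m-n+1$. For $t>0$, its smallest singular value is at most $t$ with probability at most $(emt/s)^s$.
\end{prop}

We record two simple consequences of standard facts.

\begin{lem}\label{lem:lp}
Let $\Phi$ be an $n\times N$ sub-Gaussian matrix, and let $0\le\rho_1\le\dots\le\rho_n$. With probability at least $1-N^{-2}/40$ the following holds. Whenever $|(\Phi x)_l-\tilde y_l|\le\rho_l$ for all $l$, every solution $\hat x$ of
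\begin{equation}\label{eq:lp}
\min\|z\|_1\quad\text{subject to}\quad|(\Phi z)_l-\tilde y_l|\le\rho_l,\quad l=1,\dots,n,
\end{equation}
satisfies $\|\hat x-x\|_2\le c_2\big(\sigma_k(x)/\sqrt k+2\rho_{D(k)}\big)$ for all $k\le N$ with $D(k)\le n$.
\end{lem}

\begin{proof}
For each $k$, apply Proposition~\ref{pro:cs} to the first $D(k)$ rows, and use that both $x$ and $\hat x$ are feasible. The failure probabilities sum to at most $(eN)^{-2}\sum_{k\ge1}e^{-2k}\le N^{-2}/40$.
\end{proof}

\begin{lem}\label{lem:packing}
Let $2\le k\le N$ and $\varepsilon\le1/4$. If an $R$-bit encoder achieves error $\varepsilon$ on $\Sigma_k^N\cap B_2^N$ universally, then $R\gtrsim d(k)+k\log(1/\varepsilon)$.
\end{lem}

\begin{proof}
Suppose the set contains $n$ points at mutual distances greater than $2\varepsilon$. For $\Psi=I$ and some $\omega$, at least $2n/3$ of them are decoded correctly, so $2^R\ge2n/3$. A volume argument in one $k$-dimensional ball gives $n\ge(2\varepsilon)^{-k}\ge\max\{4,\varepsilon^{-k/2}\}$. Normalized indicator vectors of $k$-element sets with pairwise intersections smaller than $k/2$ give $n\ge(N/4k)^{k/2}$ \cite[Lemma 10.12]{FR}.
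\end{proof}

\subsection{Rate estimates}

All our lower bounds beyond the entropy come from the following theorem.

\begin{thm}\label{thm:main}
Let $p_0\in(0,1]$ and $\eta\in(0,1/32]$. There are constants $A,b,\Lambda_0\ge e$, depending only on $p_0$ and $\eta$, for which the following holds.

Let $\Gamma\ge2$, let $\Theta\subset(0,1/4]$ be measurable, and let $s(\theta)$ be a measurable integer-valued function on $\Theta$ with $1\le s(\theta)\le N/\Lambda_0$. Let $\Enc$ be an $R$-bit encoder. Suppose that for each $\theta\in\Theta$ there is $p\in[p_0,1]$ such that $\Enc$ achieves error $\eta\theta$ on $\X(s(\theta),\theta,\Gamma,p)$ universally, with failure probability $\delta$. Then
\begin{equation}\label{eq:main}
R\ge\frac{1-\delta-6\eta}{\log(b\Gamma)}\int_\Theta s(\theta)\log_2\frac{N}{s(\theta)}\,\frac{d\theta}{\theta}.
\end{equation}
\end{thm}

\begin{proof}
Put $\kappa=p_0/10$ and $b=2^{1/(\kappa p_0)}$. Fix $\theta\in\Theta$, together with its $s=s(\theta)$, its exponent $p$ and its decoder $\Delta$. Define
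\[
\Lambda=N/s,\qquad r=s\log\Lambda,\qquad\theta_0=\theta,\qquad\theta_i=\frac{\theta}{\Gamma b^{i-1}}\quad(i\ge1),\qquad I_i=h(\theta_i)-h(\theta_{i+1})\ge0.
\]
We will prove that
\begin{equation}\label{eq:onescale}
\sum_{i\ge0}2^{-i}I_i\ge(1-\delta-6\eta)\,r.
\end{equation}
By Lemma~\ref{lem:profile}, the integral of $I_0$ against $d\theta/\theta$ is at most $R\log2\cdot\log\Gamma$, and that of each $I_i$ with $i\ge1$ is at most $R\log2\cdot\log b$. So \eqref{eq:main} follows by integrating \eqref{eq:onescale} over $\Theta$. Throughout, $\Lambda_0$ is taken sufficiently large in terms of $p_0$ and $\eta$. Note that $N\ge\Lambda\ge\Lambda_0$.

\medskip\noindent\emph{Step 1: a layered Gaussian signal.} Set
\[
L=\lfloor\kappa\log_2\Lambda\rfloor,\qquad K_i=2^i\lceil2/\kappa\rceil s\quad(i\ge0),\qquad B=\lceil\Lambda^{3\kappa}\rceil,\qquad n=B\sum_{i=1}^LK_i .
\]
We have $\sum_{i=1}^LK_i\le2K_0\Lambda^\kappa$. Hence, for large $\Lambda_0$,
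\begin{equation}\label{eq:params}
\sum_{i=1}^LK_i\le s\Lambda^{2\kappa},\qquad n\le s\Lambda^{5\kappa}\le s\Lambda^{p/2},\qquad n+2\le N/2,\qquad b^{p(L+1)}\ge\Lambda .
\end{equation}
Take the following independent random objects, all independent of $\omega$:
\begin{itemize}
\item normalized Gaussians $g_0$ and $z$, and a vector $f_0$ equal to $(\frac14-\theta^2)^{1/2}$ times a normalized Gaussian;
\item for $1\le i\le L$, an $N\times K_iB$ matrix $G_i$ whose columns are independent normalized Gaussians, and a section vector $\xi_i$ of type $(K_i,B)$;
\item a section vector $\xi_0$ of type $(s,\lfloor\Lambda/2\rfloor)$, padded with zeros to length $N'=N-n-1$.
\end{itemize}
Put $g_i=G_i\xi_i$ for $1\le i\le L$, and $\alpha_i=(\theta_i^2-\theta_{i+1}^2)^{1/2}$ for $0\le i\le L$. Since $\|\xi_i\|_2=1$, the vectors $g_0,\dots,g_L,z$ are independent normalized Gaussians. The signal and its bit string are
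\[
f=f_0+\sum_{i=0}^L\alpha_ig_i+\theta_{L+1}z,\qquad M=\Enc_\omega(f).
\]
With $G=[G_1\ \cdots\ G_L]$ and $\zeta=(\alpha_1\xi_1,\dots,\alpha_L\xi_L)\in\R^n$, this reads
\begin{equation}\label{eq:f}
f=f_0+\alpha_0g_0+G\zeta+\theta_{L+1}z,\qquad\|\zeta\|_2\le\theta_1 .
\end{equation}

\medskip\noindent\emph{Step 2: the basis.} Apply the Gram--Schmidt process to $f_0$, $g_0$ and the columns of $G$, in this order. This produces unit vectors $\psi$ and $u$, followed by the columns of an $N\times n$ matrix $\Psi''$. Let $V$ be the orthogonal complement of $\psi$ and the columns of $\Psi''$. Then $\dim V=N'$ and $u\in V$. Using fresh randomness, choose an isometry $\Psi':\R^{N'}\to V$ uniformly among those with $\Psi'\xi_0=u$. Define
\[
\Psi=[\,\psi\ \ \Psi'\ \ \Psi''\,]\in O(N),\qquad x=\Psi^Tf.
\]
We need two independence properties.
\begin{itemize}
\item[(a)] $(f_0,g_0,G,\xi_0,\Psi)$ is independent of $(\xi_1,\dots,\xi_L,z)$.
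\item[(b)] $\xi_0$ is independent of $(f_0,\Psi)$.
\end{itemize}
Property (a) holds by construction. For (b), condition on $f_0$. By rotation invariance, $(u,\Psi'')$ is a uniformly random orthonormal frame in $f_0^\perp$. Hence, given $(f_0,\Psi'',\xi_0)$, the vector $u$ is uniform on the unit sphere of $V$. It follows that $\Psi'$ is uniform among all isometries onto $V$, whatever the value of $\xi_0$. Since $\xi_0$ is independent of $(f_0,\Psi'')$, this proves (b).

\medskip\noindent\emph{Step 3: the coefficients are compressible.} The first three terms of \eqref{eq:f} lie in the span of $\psi$, $u$ and $\Psi''$, and the first two are orthogonal to $\Psi''$. In the block coordinates of $\Psi$, therefore,
\[
x=(t,\ \gamma\xi_0,\ 0)+w,\qquad w=(0,\ 0,\ U\zeta)+\theta_{L+1}\Psi^Tz,
\]
where $t=\langle f-\theta_{L+1}z,\psi\rangle$, $\gamma=\langle\alpha_0g_0+G\zeta,u\rangle$, and $U=(\Psi'')^TG$ is upper triangular.

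We bound $\E\|w\|_p^p$ in three parts, using subadditivity of $\|\cdot\|_p^p$ and $\E|X|^p\le(\E X^2)^{p/2}$. First, $U$ is independent of $\zeta$ and $\E U_{jj}^2\le1$. Since $b^p\ge2^{10}$, the diagonal of $U$ contributes at most
\[
\|\zeta\|_p^p=\sum_{i=1}^L\alpha_i^pK_i^{1-p/2}\le\theta_1^pK_0^{1-p/2}\sum_{i\ge1}2^ib^{-p(i-1)}\le3\lceil2/\kappa\rceil\,\theta_1^ps^{1-p/2}.
\]
Second, the $j$th column of $\Psi''$ is independent of the columns of $G$ with index greater than $j$. So, given $\zeta$, the sum $\sum_{l>j}U_{jl}\zeta_l$ is a centered Gaussian of variance at most $\theta_1^2/N$. By \eqref{eq:params}, the off-diagonal part of $U$ contributes at most
\[
n\,\theta_1^pN^{-p/2}\le\theta_1^ps^{1-p/2}.
\]
Third, $\Psi^Tz$ is a normalized Gaussian, by (a). By \eqref{eq:params}, its contribution is at most
\[
N^{1-p/2}\theta_1^pb^{-pL}\le b\,\theta_1^ps^{1-p/2}.
\]
Let $A=\big((3\lceil2/\kappa\rceil+1+b)/\eta\big)^{1/p_0}$. By Markov's inequality, $\|w\|_p\le As^{1/p-1/2}\theta/\Gamma$ with probability at least $1-\eta$.

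Next, $\alpha_0\in[\sqrt3\,\theta/2,\theta]$, the variable $N\langle g_0,u\rangle^2$ is chi-squared with $N-1$ degrees of freedom, $\langle g_0,u\rangle\ge0$, and $\E\langle G\zeta,u\rangle^2\le\theta^2/N$. Also $2f$ is a normalized Gaussian, and $\theta_{L+1}\le b^{-L}\theta$. For large $\Lambda_0$, Chebyshev's inequality shows that with probability at least $1-\eta$,
\begin{equation}\label{eq:good}
\theta/2\le\gamma\le2\theta,\qquad\|f\|_2\le0.6,\qquad\|\theta_{L+1}z\|_2\le\eta\theta .
\end{equation}
These bounds imply $|t|\le3/4$. So with probability at least $1-2\eta$, \eqref{eq:good} holds and $x\in\X(s,\theta,\Gamma,p)$.

\medskip\noindent\emph{Step 4: the decoder finds most of $\xi_0$.} Given a string $\mu$, consider the middle block of $\Delta_\omega(\Psi,\mu)$. In each of the $s$ sections, guess that the non-zero entry of $\xi_0$ is at the first position where this block is largest. Let $S(\mu)$ be the event that at least $(1-\eta)s$ of the guesses are right.

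The pair $(\Psi,x)$ is independent of $\omega$. By the hypothesis and Step 3, with probability at least $1-\delta-2\eta$ we have both \eqref{eq:good} and $\|\Delta_\omega(\Psi,M)-x\|_2\le\eta\theta$. The middle block of $\Delta_\omega(\Psi,M)$ is then within $2\eta\theta$ of $\gamma\xi_0$. Each wrong guess contributes at least $\gamma^2/(2s)\ge\theta^2/(8s)$ to the squared distance. So there are at most $32\eta^2s\le\eta s$ wrong guesses, and
\begin{equation}\label{eq:success}
\P(S(M))\ge1-\delta-2\eta .
\end{equation}
For a \emph{fixed} string $\mu$, on the other hand, the guesses depend only on $\omega$ and $\Psi$. By (b),
\begin{equation}\label{eq:null}
\P(S(\mu)\mid\omega,f_0)\le2^s\lfloor\Lambda/2\rfloor^{-(1-\eta)s}\le e^{2s-(1-\eta)r}.
\end{equation}

\medskip\noindent\emph{Step 5: the tail masks the finer scales.} For $-1\le i\le L$ define
\[
\pi_i(\mu)=\P_{z'}\Big(\Enc_\omega\Big(f_0+\sum_{j=0}^i\alpha_jg_j+\theta_{i+1}z'\Big)=\mu\Big),
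\]
where the probability is over a normalized Gaussian $z'$ only. This is the conditional law of $M$ given $\omega,f_0,g_0,\dots,g_i$. For each $\omega$ we ignore the strings whose preimage has Lebesgue measure zero. For the others, every $\pi_i(\mu)$ is positive.

For $0\le i\le L$ put $\ell_i(\mu)=\pi_i(\mu)/\pi_{i-1}(\mu)$. Whatever the values of $\omega,f_0,g_0,\dots,g_{i-1}$, the mean of $\ell_i(\mu)$ over a normalized Gaussian $g_i$ equals $1$. Set
\[
r_0=(1-2\eta)r,\qquad r_i=2^ir\quad(i\ge1),\qquad\tilde\ell_i(\mu)=\ell_i(\mu)\one\{\ell_i(\mu)\le e^{r_i}\}.
\]
Let $T$ be the event that $\ell_i(M)\le e^{r_i}$ for all $0\le i\le L$. We claim that
\begin{equation}\label{eq:ST}
\P(S(M)\cap T)\le\eta .
\end{equation}
Integrate first over $z$, and then over $\xi=(\xi_1,\dots,\xi_L)$. The event $S(\mu)$ involves neither of them. By (a) and the identity $\pi_L=\pi_{-1}\prod_i\ell_i$, we get
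\begin{equation}\label{eq:change}
\P(S(M)\cap T)=\E\sum_\mu\pi_{-1}(\mu)\,\one_{S(\mu)}\,Z(\mu),\qquad Z(\mu):=\E_\xi\prod_{i=0}^L\tilde\ell_i(\mu).
\end{equation}

Fix $\omega$, $f_0$ and $\mu$, so that $Z=Z(\mu)$ is a function of $g_0$ and $G$. Let $\xi'$ be an independent copy of $\xi$. Let $\tilde\ell_i'$ denote $\tilde\ell_i$ with each $g_j=G_j\xi_j$, $j\ge1$, replaced by $g_j'=G_j\xi_j'$. Then
\[
\E Z^2=\E_{\xi,\xi'}\,\E_{g_0,G}\Big[\tilde\ell_0^{\,2}\prod_{i=1}^L\tilde\ell_i\tilde\ell_i'\Big].
\]
Given $\xi$ and $\xi'$, the pairs $(g_i,g_i')$ are independent for different $i$. Each is a pair of normalized Gaussians with correlation $t_i=\langle\xi_i,\xi_i'\rangle\in[0,1]$. We integrate over $G_L,G_{L-1},\dots,G_1$ in turn. When $G_i$ is reached, only the factors $\tilde\ell_i$ and $\tilde\ell_i'$ depend on it. As functions of $g_i$ and $g_i'$ respectively, they are bounded by $e^{r_i}$ and have mean at most $1$. Proposition~\ref{pro:hyper} bounds the integral by $e^{2r_it_i}$, regardless of the earlier layers. Finally $\E\tilde\ell_0^{\,2}\le e^{r_0}$. Thus
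\[
\E Z^2\le e^{r_0}\prod_{i=1}^L\E e^{2r_it_i}.
\]
The variable $K_it_i$ is binomial with parameters $K_i$ and $1/B$, and $2r_i/K_i\le\kappa\log\Lambda$. Hence
\[
\E e^{2r_it_i}\le(1+\Lambda^\kappa/B)^{K_i}\le\exp(K_i\Lambda^{-2\kappa}),
\]
and \eqref{eq:params} gives $\E Z^2\le e^{r_0+s}$. By the Cauchy--Schwarz inequality and \eqref{eq:null},
\[
\E\big[\one_{S(\mu)}Z(\mu)\mid\omega,f_0\big]\le\big(e^{2s-(1-\eta)r}\,e^{r_0+s}\big)^{1/2}=(e^3\Lambda^{-\eta})^{s/2}\le\eta .
\]
The weights $\pi_{-1}(\mu)$ depend only on $(\omega,f_0)$ and sum to $1$. So \eqref{eq:change} yields \eqref{eq:ST}.

\medskip\noindent\emph{Step 6: conclusion.} By \eqref{eq:success} and \eqref{eq:ST}, the event $T$ fails with probability at least $1-\delta-3\eta$. By \eqref{eq:profile}, $-\E\log\pi_i(M)=h(\theta_{i+1})$, and so $\E\log\ell_i(M)=I_i$. The negative part of $\log\ell_i(M)$ has mean at most $\E[1/\ell_i(M)]=1$. Markov's inequality for the positive part gives $\P(\ell_i(M)>e^{r_i})\le(I_i+1)/r_i$. Therefore
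\[
1-\delta-3\eta\le\sum_{i=0}^L\frac{I_i+1}{r_i}\le\frac{2+\sum_{i\ge0}2^{-i}I_i}{(1-2\eta)r}.
\]
Since $2\le\eta r$ for large $\Lambda_0$, this proves \eqref{eq:onescale}.
\end{proof}

\begin{rem}
The decoder in Theorem~\ref{thm:main} may depend on $\theta$. The lower bounds therefore persist if the decoder is told the scales of the sparse layer and of the tail.
\end{rem}

We now combine Theorem~\ref{thm:main} with matching constructions.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
\emph{Lower bounds.} Apply Theorem~\ref{thm:main} with
\[
p_0=1,\qquad s=k-1,\qquad\Gamma=2CA/\eta,\qquad\Theta=[2\varepsilon/\eta,1/4].
\]
By \eqref{eq:tail}, the right side of \eqref{eq:stable} is at most $\eta\theta$ on $\X(s,\theta,\Gamma,1)$ for all $\theta\in\Theta$. If $N\ge\Lambda_0(k-1)$, $\varepsilon<\eta/8$ and $6\eta<1-\delta$, we obtain
\begin{equation}\label{eq:lower}
R_\delta\ge(1-\delta-6\eta)\,(k-1)\log_2\frac N{k-1}\cdot\frac{\log(\eta/(8\varepsilon))}{\log(2bAC/\eta)}.
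\end{equation}
Since $\eta$ can be arbitrarily small, this gives the lower bound in (ii).

For (i), take $\delta=1/3$ and $\eta=1/100$. Lemma~\ref{lem:packing} gives the first two terms of \eqref{eq:rate}. If $N<\Lambda_0(k-1)$ or $\varepsilon>(\eta/8)^2$, these terms dominate the third up to a constant. Otherwise the third term follows from \eqref{eq:lower}.

\medskip\noindent\emph{Upper bounds.} We quantize a short Gaussian sketch, as in \cite{CT}, and decode by sparse least squares. Fix $\eta\in(0,1/2]$, and put
\[
k'=\min\{N,k+\lceil\eta k\rceil\},\qquad s=\Big\lceil\eta k'+\frac{d(k')+\log(3/\delta)}{(1-\eta)\log C}\Big\rceil,\qquad m=k'+s,\qquad t=\frac{\eta}{2e\,C^{1-\eta}}.
\]
Let $\Phi$ be $m\times N$ with independent $\mathcal N(0,1/m)$ entries, and let $a=\sqrt{3/\delta}$. Fix an $(\varepsilon t/2)$-net of $aB_2^m$ with at most $(1+4a/(\varepsilon t))^m$ points. The encoder sends the point $y$ of the net that is closest to $\Phi f$. This takes
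\begin{equation}\label{eq:upper}
R\le m\big(\log_2(1/\varepsilon)+\log_2C+O_{\eta,\delta}(1)\big)
\end{equation}
bits. The decoder returns a minimizer $\hat x$ of $\|\Phi\Psi z-y\|_2$ over $z\in\Sigma_{k'}^N$. By rotation invariance we may take $\Psi=I$.

Fix $x\in B_2^N$, and let $v$ keep its $k'$ largest entries in magnitude. Each remaining entry is at most $\sigma_k(x)/(\eta k)$ in magnitude, so $\|x-v\|_2\le\sigma_k(x)/\sqrt{\eta k}$. By Markov's inequality, each of the bounds
\[
\|\Phi x\|_2\le a,\qquad\|\Phi(x-v)\|_2\le a\|x-v\|_2
\]
fails with probability at most $\delta/3$. The vectors $z-v$ with $z\in\Sigma_{k'}^N$ lie in at most $e^{d(k')}$ subspaces of dimension at most $k'+1$. Since $m/s\le2/\eta$, Proposition~\ref{pro:smin} shows that $\|\Phi(z-v)\|_2\ge t\|z-v\|_2$ for all such $z$, except with probability $e^{d(k')}C^{-(1-\eta)s}\le\delta/3$. When all three bounds hold,
\[
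t\|\hat x-v\|_2\le\|\Phi(\hat x-v)\|_2\le2\|y-\Phi v\|_2\le\varepsilon t+2a\|x-v\|_2 .
\]
Thus $\|\hat x-x\|_2\le\varepsilon+(1+2a/t)\,\sigma_k(x)/\sqrt{\eta k}$. This implies \eqref{eq:stable} once $C$ exceeds a constant depending on $\eta$ and $\delta$.

In the regime of (ii) we have $m\le\big(\frac{1+\eta}{1-\eta}+o(1)\big)k\log(N/k)/\log C$. The upper bound follows from \eqref{eq:upper} on letting $\eta\to0$. For (i), take $\eta=1/2$ and $\delta=1/3$, and run the construction with $C'=\max\{C_0,\min\{C,1/\varepsilon\}\}\le C$ in place of $C$. Then $\log C'\lesssim\log(1/\varepsilon)$, and \eqref{eq:upper} gives
\[
R\lesssim\Big(k+\frac{d(k)}{\log C'}\Big)\log\frac1\varepsilon\le k\log\frac1\varepsilon+d(k)\Big(1+\frac{\log(1/\varepsilon)}{\log C}\Big).\qedhere
\]
\end{proof}

The decoder just used searches over supports. When $C$ is fixed, a linear program suffices, and we can treat all sparsity levels together. From now on we assume that $C_0$ is at least the constant $c_2$ for standard Gaussian matrices.

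\begin{thm}[Several sparsity levels]\label{thm:profile}
Let $C\ge C_0$ and $N\ge k_1\ge\dots\ge k_J\ge2$. The smallest number of bits with which the error
\[
\tau(x)=\min_{1\le j\le J}\Big(C\,\frac{\sigma_{k_j}(x)}{\sqrt{k_j}}+4^{-j}\Big)
\]
can be achieved universally on $B_2^N$ satisfies
\[
R\asymp_C\sum_{j=1}^Jk_j\log\frac{eN}{k_j}.
\]
The upper bound is attained with the decoder \eqref{eq:lp}.
\end{thm}

\begin{proof}
For the lower bound take $p_0=1$, $\eta=1/100$ and $\Gamma=2CA/\eta$. If $N<\Lambda_0$, then $\sum_jd(k_j)\le\Lambda_0J\lesssim R$, by Lemma~\ref{lem:packing} with $\varepsilon=4^{-J}$.

Otherwise put $s_j=\min\{k_j-1,\lfloor N/\Lambda_0\rfloor\}\ge1$. Either $s_j\ge k_j/2$ or $s_j\ge N/(2\Lambda_0)$, and in both cases $s_j\log(N/s_j)\gtrsim d(k_j)$. For $6\le j\le J$, set $s(\theta)=s_j$ on the interval $200\cdot4^{-j}<\theta\le200\cdot4^{1-j}$. These intervals are disjoint and lie in $(0,1/4]$. By \eqref{eq:tail}, $\tau\le\eta\theta$ on $\X(s(\theta),\theta,\Gamma,1)$. Theorem~\ref{thm:main} gives $R\gtrsim_C\sum_{j\ge6}d(k_j)$. The omitted terms sum to at most $5d(k_1)\lesssim R$, by Lemma~\ref{lem:packing} with $\varepsilon=1/4$.

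For the upper bound, let $y=\Phi f$ with $\Phi$ standard Gaussian of size $D(k_1)\times N$. The encoder sends the integer parts $\lfloor y_l\rfloor$ in signed unary notation. Their expected total length is at most $4D(k_1)$, so they fit into $40D(k_1)$ bits with probability at least $0.9$. If they do not fit, the encoder sends an arbitrary string.

Let $j(l)$ be the largest $j$ with $l\le D(k_j)$. The encoder also sends the first $2j(l)+\lceil\log_2(2c_2)\rceil$ binary digits of the fractional part of $y_l$. Since $\sum_lj(l)=\sum_jD(k_j)$, the total length is $O(\sum_jd(k_j))$. The decoder now knows $y_l$ to within $\rho_l=4^{-j(l)}/(2c_2)$. Lemma~\ref{lem:lp}, applied to $\Phi\Psi$, gives error at most $\tau(x)$, with total failure probability less than $1/3$.
\end{proof}

Two consequences follow. Corollary~\ref{cor:unknown} describes the possible error decay when the encoder does not know $k$. Corollary~\ref{cor:lp} deals with compressible signals.

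\begin{cor}[Unknown sparsity]\label{cor:unknown}
Let $\varphi:[1,\infty)\to[1,\infty)$ be nondecreasing. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\int_1^\infty\varphi(\lambda)\lambda^{-2}\,d\lambda<\infty$.
\item[\textup{(b)}] There are $c,C>0$ such that, for all $R$ and $N$, some $R$-bit encoder achieves the error
\[
C\min_k\Big(\frac{\sigma_k(x)}{\sqrt k}+e^{-\varphi(c\lambda_k)}\Big),\qquad\lambda_k:=\frac R{d(k)},
\]
universally on $B_2^N$. The minimum is over all $2\le k\le N$ with $c\lambda_k\ge1$.
\end{itemize}
\end{cor}

\begin{proof}
Call $k$ admissible if it occurs in the minimum. If no $k$ is admissible, nothing is required.

Assume (a). For each $j\ge1$, let $k_j$ be the largest admissible $k$ with $\varphi(c\lambda_k)\ge j$, as long as one exists. If $d(k_j)\ge t$, then $j\le\varphi(cR/t)$. Hence
\[
\sum_jd(k_j)=\int_0^{cR}\#\{j:d(k_j)\ge t\}\,dt\le cR\int_1^\infty\varphi(\lambda)\,\frac{d\lambda}{\lambda^2}.
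\]
For small $c$, the encoder of Theorem~\ref{thm:profile} therefore uses at most $R$ bits. For admissible $k$, the index $j=\lfloor\varphi(c\lambda_k)\rfloor$ satisfies $k_j\ge k$ and $4^{-j}\le e^{1-\varphi(c\lambda_k)}$. This proves (b).

Assume (b), where we may take $C\ge C_0$ and $c\le1$. Let $N=R$ be large. Let $k_j$ be the largest admissible $k$ with $Ce^{-\varphi(c\lambda_k)}\le4^{-j}$, as long as one exists. Theorem~\ref{thm:profile} gives $\sum_jd(k_j)\lesssim_CR$. For $d(2)\le t\le cR/2$ there is an admissible $k$ with $t\le d(k)\le2t$, and so
\[
\#\{j:d(k_j)\ge t\}\ge\frac{\varphi(cR/(2t))-\log(4C)}{\log4}.
\]
Integrating over this range of $t$ gives $\int_1^{cR/(2d(2))}\varphi(\lambda)\lambda^{-2}\,d\lambda\lesssim_{c,C}1$. Since $d(2)=2\log(eR/2)$, letting $R\to\infty$ proves (a).
\end{proof}

For a non-empty set $P\subset[p_0,1]$, let $\nu_k(P)$ be the smallest number of intervals of length $1/\log k$ that cover $\{1/p:p\in P\}$. It equals $1$ if $P$ is a point, and it is of order $\log k$ if $P$ is a fixed interval of positive length.

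\begin{cor}[Compressible signals]\label{cor:lp}
For every $p_0\in(0,1]$ there is $k_0$ such that the following holds for all $k_0\le k\le N$ and all non-empty $P\subset[p_0,1]$. Let $R$ be the smallest number of bits of an encoder that, for each $p\in P$, achieves error $k^{1/2-1/p}$ on $B_p^N$ universally. Then
\[
R\asymp_{p_0}\nu_k(P)\;k\log(eN/k).
\]
The upper bound is attained by a decoder that solves $O(\log k)$ convex programs.
\end{cor}

\begin{proof}
\emph{Lower bound.} Take $\eta=1/100$, $\Gamma=2$ and $s=\lfloor ck\rfloor$, where $c\le1/\Lambda_0$ depends only on $p_0$. For $p\in P$ put $\theta_p=k^{1/2-1/p}/\eta$, and let $\Theta$ be the union of the intervals $(\theta_p,e\theta_p)$. For large $k_0$ we have $s\ge ck/2\ge1$ and $\Theta\subset(0,1/4]$.

Let $\theta\in(\theta_p,e\theta_p)$ and $x\in\X(s,\theta,2,p)$. In \eqref{eq:class}, both $\|v\|_p$ and $\|w\|_p$ are at most $As^{1/p-1/2}\theta\le Ae\sqrt c/\eta$. For small $c$, therefore,
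\[
\|x\|_p^p\le(3/4)^{p_0}+2\big(Ae\sqrt c/\eta\big)^{p_0}\le1 .
\]
So $x\in B_p^N$, and it is decoded with error at most $\eta\theta_p\le\eta\theta$. A maximal $1$-separated subset of $\{\log\theta_p:p\in P\}$ has at least $\nu_k(P)/2$ points, so $\int_\Theta d\theta/\theta\ge\nu_k(P)/2$. Since $s\log(N/s)\gtrsim_{p_0}d(k)$, Theorem~\ref{thm:main} gives the lower bound.

\medskip\noindent\emph{Upper bound.} If $0\le1/p-1/p'\le1/\log k$, then $B_p^N\subset B_{p'}^N$ and $k^{1/2-1/p}\ge e^{-1}k^{1/2-1/p'}$. By concatenating $\nu_k(P)$ encoders, it is enough to achieve error $e^{-1}k^{1/2-1/p}$ on $B_p^N$ with $O_{p_0}(d(k))$ bits, for one $p\in[p_0,1]$. We use periodic quantizers with decreasing step sizes, following Boufounos \cite{B11,B12}, and we let the number of measurements grow geometrically from one step size to the next.

Put $k_j=\min\{2^j,N\}$ and $\rho_j=2^{j(1/2-1/p)}$. Let $J$ be the first index with $3c_2\rho_J\le e^{-1}k^{1/2-1/p}$. Then $2^J\lesssim k$. Hence $\sum_{j=1}^JD(k_j)\lesssim d(k)$, and $\sum_{j=1}^J1/k_j\le2$ for large $k_0$. For $x\in B_p^N$, the standard bound $\sigma_n(x)\le n^{1-1/p}$ and the identity $\sigma_N(x)=0$ give $\sigma_{k_j}(x)/\sqrt{k_j}\le\rho_j$.

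At stage $j=1,\dots,J$, the encoder computes $y=\Phi_jf$ with an independent $D(k_j)\times N$ standard Gaussian matrix $\Phi_j$. It rounds each $y_l/\rho_j$ to the nearest integer and sends the residue modulo an integer $Q\ge4$, which will depend only on $p_0$. This takes $O_{p_0}(d(k))$ bits in all. As before, we may take $\Psi=I$ in the analysis.

The decoder starts from $x_0=0$. Suppose that $\|x-x_{j-1}\|_2\le3c_2\rho_{j-1}$, which is true for $j=1$. In the $l$th residue class, the decoder picks the integer closest to $(\Phi_jx_{j-1})_l/\rho_j$, and multiplies it by $\rho_j$ to get $\tilde y_l$. Given the earlier stages, the variables $u_l=(\Phi_j(x-x_{j-1}))_l/\rho_j$ are independent centered Gaussians, with standard deviation at most $3c_22^{1/p_0}$. If $|u_l|\le Q/4$, the correct integer is picked, and $|\tilde y_l-y_l|\le\rho_j/2$. Otherwise $|\tilde y_l-y_l|\le(Q/2+|u_l|)\rho_j\le3|u_l|\rho_j$. Thus
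\[
|\tilde y_l-y_l|^2\le\rho_j^2\big(\tfrac14+W_l\big),\qquad W_l:=9u_l^2\,\one\{|u_l|>Q/4\}.
\]
Choose $Q$ so large that $\E W_l^2\le1/400$. By Chebyshev's inequality, $\|\tilde y-y\|_2^2\le\rho_j^2D(k_j)$ except with probability $1/(100k_j)$.

The decoder lets $x_j$ minimize $\|z\|_1$ subject to $\|\Phi_jz-\tilde y\|_2^2\le\rho_j^2D(k_j)$. By Proposition~\ref{pro:cs}, $\|x-x_j\|_2\le3c_2\rho_j$, except with a further probability $e^{-4d(k_j)}\le1/(50k_j)$. The failure probabilities of all stages sum to less than $1/3$, and $x_J$ has the required accuracy.
\end{proof}

\section{One-bit quantizers with optimal error decay}
\label{sec:onebit}

We finish by showing that the rates of Theorem~\ref{thm:profile} and Corollary~\ref{cor:unknown} can be realized in the setting of \cite{SWY15}. The measurements are sub-Gaussian, bounded and noisy, the quantizer is causal and one-bit, and the guarantee holds for all signals at once. We use the distributed beta encoder of Chou and G\"unt\"urk \cite{CG}, which was applied to compressed sensing in \cite{CGKSY,HS}. What matters here is the choice of unequal block lengths.

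Split the measurements into consecutive blocks, and let $\beta=3/2$. On a block $y_1,\dots,y_n$, start from $u_0=0$ and run
\begin{equation}\label{eq:beta}
q_i=\operatorname{sign}(\beta u_{i-1}+y_i)\in\{\pm1\},\qquad u_i=\beta u_{i-1}+y_i-q_i .
\end{equation}
If $\|y\|_\infty\le1/2$, then $|u_i|\le1$ by induction. By telescoping,
\begin{equation}\label{eq:telescope}
\Big|\sum_{i=1}^n\beta^{-i}(y_i-q_i)\Big|=\beta^{-n}|u_n|\le\beta^{-n}.
\end{equation}

\begin{prop}\label{pro:onebit}
Let $\Phi$ be an $m\times N$ sub-Gaussian matrix, let $\Psi\in O(N)$, and let $\epsilon_0\ge0$. Let $n_1\ge\dots\ge n_K$ be the lengths of the blocks contained in $\{1,\dots,m\}$. With probability at least $1-N^{-2}$ the following holds. For all $x$ and all noise vectors $\nu$ with $\|\nu\|_\infty\le\epsilon_0$ such that $y=\Phi\Psi x+\nu$ satisfies $\|y\|_\infty\le1/2$, a linear program recovers from the output of \eqref{eq:beta} an estimate with
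\[
\|\hat x-x\|_2\le c_2\Big(\frac{\sigma_k(x)}{\sqrt k}+6\epsilon_0+3\beta^{-n_{D(k)}}\Big)\qquad\text{for all }k\le N\text{ with }D(k)\le K.
\]
\end{prop}

\begin{proof}
Let the $l$th row of $V$ be the unit vector that is supported on the block of length $n_l$ and is proportional to $(\beta^{-1},\dots,\beta^{-n_l})$ there. Its $\ell_1$ norm is at most $3$. By \eqref{eq:telescope},
\[
|(V\Phi\Psi x-Vq)_l|\le\rho_l:=3\epsilon_0+\tfrac32\beta^{-n_l}.
\]
Apply Lemma~\ref{lem:lp} to the sub-Gaussian matrix $V\Phi\Psi$, with $\tilde y=Vq$.
\end{proof}

Take $n_l$ to be a large constant multiple of the index $j(l)$ from the proof of Theorem~\ref{thm:profile}. For $\epsilon_0=0$ this gives the error bound of that theorem from $m\lesssim\sum_jd(k_j)$ one-bit measurements. The blocks can also be chosen independently of $m$, $k$ and $N$.

\begin{cor}[One quantizer for all parameters]\label{cor:fixed}
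Let $\varphi$ satisfy condition \textup{(a)} of Corollary~\ref{cor:unknown}. There are a partition of the positive integers into blocks, depending only on $\varphi$, and a constant $c=c(\varphi,c_0)>0$, such that for all $m$ and $N$ the estimate of Proposition~\ref{pro:onebit} satisfies
\[
\|\hat x-x\|_2\le c_2\Big(\frac{\sigma_k(x)}{\sqrt k}+6\epsilon_0+3e^{-\varphi(c\lambda)}\Big),\qquad\lambda=\frac{m}{k\log(eN/k)},
\]
for every $k\le N$ with $c\lambda\ge1$.
\end{cor}

\begin{proof}
For all integers $i\ge0$ and $t\ge1$, create a block of length $\lceil3\varphi(2^i)\rceil$ with label $t2^i$. Lay out the blocks in order of nondecreasing label. By (a), the sum $S=\sum_{i\ge0}2^{-i}\lceil3\varphi(2^i)\rceil$ is finite. The blocks with label at most $m/S$ have total length at most $m$, so they lie in $\{1,\dots,m\}$.

Put $c=1/(4Sc_1)$, and suppose that $c\lambda\ge1$. Since $D(k)\le2c_1d(k)$, there is a largest $i\ge0$ with $2^iD(k)\le m/S$, and it satisfies $2^i\ge c\lambda$. At least $D(k)$ blocks of length $\lceil3\varphi(2^i)\rceil$ then lie in $\{1,\dots,m\}$. Hence $n_{D(k)}\ge3\varphi(c\lambda)$, and the claim follows from $\beta^3>e$.
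\end{proof}

\begin{rem}
For example, $\varphi(\lambda)=1+\lambda/\log^2(e^2\lambda)$ gives a single quantizer whose error is $O(e^{-c\lambda/\log^2\lambda})$ for large $\lambda$, at every sparsity level. In \cite{SWY15} a fixed quantizer gives polynomial decay. Boundedness of the measurements is assumed there as well. In the absence of noise it holds with high probability for each fixed $x$ with $\|x\|_2\le c/\sqrt{\log m}$. To cover the whole unit ball one can rescale the input, which multiplies the quantization term by $O(\sqrt{\log m})$.
\end{rem}

\end{document}
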